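\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tg}{\mathcal{T}_g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{Determining surfaces by short curves, four at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of D\'oria and Paiva: for any closed hyperbolic surface $S$ of genus $g$ and injectivity radius at least $s$, the Teichm\"uller space is parametrized by at most $15g-15$ length functions whose values on $S$ are bounded by $20\log(4g)$ plus an explicit function of $s$. We build the fundamental group by adding at most $3g-3$ elements to a two-generator subgroup, and we recover each new element from four traces. The argument lowers the number of curves to $12g-9$ and gives a slightly smaller bound on their lengths.
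\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=G\backslash\Hyp$ is a closed hyperbolic surface of genus $g\geq2$, where $\Hyp$ is the hyperbolic plane and $G<\SL(2,\R)$ is discrete, cocompact and torsion-free. We fix a marking and regard $S$ as a point of the Teichm\"uller space $\Tg$. Each homotopically nontrivial closed curve $\gamma$ defines a geodesic length function $L_\gamma$ on $\Tg$.

Finitely many length functions are enough to distinguish the points of $\Tg$; this goes back to Fricke and Klein. D\'oria and Paiva \cite[Theorem 1.1]{DP} showed that one can take linearly many curves, all of which have logarithmic length on a prescribed surface. In Section \ref{coordinates} we prove their result in the following form.

\begin{theorem}\label{main}
Let $s>0$ and let $S\in\Tg$ have injectivity radius at least $s$. There are closed curves $\gamma_1,\ldots,\gamma_n$ in $S$, with $n\leq 12g-9$, such that:
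\begin{enumerate}
\item $L_{\gamma_i}(S)\leq 20\log(4g)+8\log\left(\dfrac{1}{\sinh s}\right)$ for every $i$;
\item the map $(L_{\gamma_1},\ldots,L_{\gamma_n}):\Tg\to\R^n$ is injective.
\end{enumerate}
\end{theorem}

The statement in \cite{DP} has $15g-15$ in place of $12g-9$, and $\arcsinh(1/\sinh\frac s2)$ in place of $\log(1/\sinh s)$. It follows from Theorem \ref{main}, because $g\geq2$ and $\log x<\arcsinh x$ for $x>0$. Neither statement requires the curves to be simple.

The proof in \cite{DP} rests on the curve and chain systems of Parlier \cite{Par}. One chooses disjoint short geodesics, estimates distances to their collars, and uses a Voronoi decomposition to cut the surface into right-angled hexagons. The hexagons are then recovered from immersed pairs of pants, and the twist parameters from immersed four-holed spheres.

The proof below needs no geometric decomposition and no twist parameters. Every point of $S$ is close to a point with two short noncommuting loops. We travel between such points and draw their loops, allowing the drawing to cross itself freely. The subgroup of $G$ carried by the drawing can grow only when the drawing meets itself. At that moment there are two pairs of loops, already drawn, near the meeting point, and four traces determine their relative position. However many crossings there are, the subgroup can grow at most $3g-3$ times once it is nonabelian.

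Several ingredients are well known. Recovering a Fuchsian group from traces is classical; see \cite{SS}, and see \cite{Gol} for Fricke's identity and for Lemma \ref{two}, which is due to Vogt and Fricke. The identity in Lemma \ref{signs} is a form of one used by J\o rgensen \cite{Jor} and by Gehring and Martin \cite{GM}. Lemma \ref{chain} is the usual monotonicity of the complexity of subsurfaces. A short loop at every point is also the starting point of \cite{Par} and \cite{DP}. Noncommuting loops of logarithmic length appear in \cite{Kar}, and sequences of short loops at one point, with the surfaces they fill, in \cite{Mer}. We prove all the lemmas, and assume only the standard facts recalled in Subsection \ref{standard}, the basic trace identities and elementary topology of surfaces.

\section{Preliminaries}

\subsection{Lengths and traces}\label{standard}

Our references here are \cite{Bea} and \cite{FM}. Let $d$ be the distance in $\Hyp$ and $p:\Hyp\to S$ the projection. Every $a\neq1$ in $G$ is hyperbolic and has infinite cyclic centralizer. Its translation length $\ell(a)=\min_x d(x,ax)$ is the length $L_a(S)$ of the corresponding closed geodesic. If $x$ is at distance $\delta$ from the axis of $a$, then
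\begin{equation}\label{displacement}
\sinh\frac{d(x,ax)}{2}=\cosh\delta\,\sinh\frac{\ell(a)}{2}
\end{equation}
(see \cite[\S 7.35]{Bea}). In particular $d(x,a^kx)\geq d(x,ax)$ for all $k\neq0$.

Given $S'\in\Tg$, deform the inclusion $G\to\SL(2,\R)$ continuously along a path from $S$ to $S'$ in $\Tg$. This gives a holonomy representation $\varphi:G\to\SL(2,\R)$ of $S'$. No trace vanishes during the deformation, so
\begin{equation}\label{length-trace}
\tr\varphi(a)=2\sign(\tr a)\cosh\frac{L_a(S')}{2}\qquad\text{for all }a\neq1.
\end{equation}
We call these representations, and their conjugates under $\GL(2,\R)$, \emph{admissible}. Conjugate representations give the same point of $\Tg$.

We say that a set $\Omega\subset G$ \emph{determines} a subgroup $H$ if any two admissible representations with equal traces on $\Omega$ have restrictions to $H$ which are conjugate under $\GL(2,\R)$. By \eqref{length-trace}, if $\Omega$ determines $G$, then the length functions of its nontrivial elements define an injective map on $\Tg$.

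\subsection{Algebraic facts about pairs of matrices}

For $a,b\in\SL(2,\R)$ put $x=\tr a$, $y=\tr b$ and $z=\tr ab$. We have $\tr ab+\tr ab^{-1}=xy$, and Fricke's identity
\begin{equation}\label{fricke}
\kappa(a,b):=\tr(aba^{-1}b^{-1})-2=x^2+y^2+z^2-xyz-4.
\end{equation}
If $a,b\in G$ do not commute, their commutator is hyperbolic. Hence $\kappa(a,b)\neq0$, and by \eqref{length-trace} the number $\kappa(\varphi(a),\varphi(b))$ has the same sign as $\kappa(a,b)$ for every admissible $\varphi$.

\begin{lemma}\label{two}
If $a,b\in G$ do not commute, then $\{a,b,ab\}$ determines $\langle a,b\rangle$.
\end{lemma}

\begin{proof}
Conjugate $\varphi$ so that $\varphi(a)=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. The three traces give $\lambda$ and the diagonal entries of $\varphi(b)$, hence also the product of its other two entries. This product is nonzero, since a triangular pair has $\kappa=0$. So $\varphi(b)$ is known up to conjugation by a diagonal matrix.
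\end{proof}

\begin{lemma}\label{signs}
If $a,b\in G$ do not commute, then among the words of length at most two in $a^{\pm1},b^{\pm1}$ there is a pair with $\kappa<0$ and a pair with $\kappa>0$.
\end{lemma}

\begin{proof}
Replacing $b$ by $b^{-1}$ if necessary, we have $xyz\geq\frac12x^2y^2$. This exceeds $x^2+y^2$, because $x^2,y^2>4$. The elements $ab$ and $a^{-1}b^{-1}$ have trace $z$, and their product has trace $\kappa(a,b)+2$. Thus \eqref{fricke} gives
\[
\kappa(ab,a^{-1}b^{-1})=\kappa(a,b)\bigl(\kappa(a,b)+4-z^2\bigr)=\kappa(a,b)\,(x^2+y^2-xyz),
\]
whose sign is opposite to that of $\kappa(a,b)$.
\end{proof}

The next lemma is the inductive step. Geometrically, $\kappa<0$ means that two axes cross, and $\kappa>0$ that they have a common perpendicular. We use two crossing axes as coordinate axes to locate the points of such a perpendicular.

\begin{lemma}\label{four}
Suppose that $\Omega$ determines $H$, and let $t\in G$. If $u_1,u_2\in H$ and $v_1,v_2\in tHt^{-1}$ satisfy $\kappa(u_1,u_2)<0<\kappa(v_1,v_2)$, then
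\[
\Omega\cup\{u_1v_1,\ u_1v_2,\ u_2v_1,\ u_2v_2\}
\]
determines $\langle H,t\rangle$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be admissible, with equal traces on this set. After a conjugation they agree on $H$. Put $A_i=\varphi(u_i)$, $B_j=\varphi(v_j)$ and $U=\psi(t)\varphi(t)^{-1}$. Then $\psi(v_j)=UB_jU^{-1}$, and therefore
\begin{equation}\label{fourtraces}
\tr(A_iUB_jU^{-1})=\tr(A_iB_j)\qquad(i,j=1,2).
\end{equation}

The form $\tr(XY)$ has signature $(2,1)$ on the space of traceless matrices. Its negative vectors make up two opposite convex cones. Conjugation by $U$ preserves the form, and it preserves each cone because $\SL(2,\R)$ is connected. In the notation of \eqref{fricke}, the traceless parts of two matrices $a,b$ have Gram determinant
\[
\Bigl(\frac{x^2}{2}-2\Bigr)\Bigl(\frac{y^2}{2}-2\Bigr)-\Bigl(z-\frac{xy}{2}\Bigr)^2=-\kappa(a,b).
\]
So the traceless parts of $A_1,A_2$ span a positive definite plane $P$, which separates the two cones. Those of $B_1,B_2$ span an indefinite plane $Q$.

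Let $Y\in Q$ be a negative vector. By \eqref{fourtraces}, $Y$ and $UYU^{-1}$ have the same orthogonal projection to $P$. They also have the same norm and lie on the same side of $P$, so they are equal. Since $Q$ is spanned by negative vectors, $U$ commutes with $B_1$ and $B_2$. These two matrices do not commute, while a nonscalar $2\times2$ matrix has commutative centralizer. Hence $U=\pm I$. The traces of $\varphi(t)$ and $\psi(t)$ have the same sign, so $\psi(t)=\varphi(t)$.
\end{proof}

\subsection{Increasing sequences of graphs}

Fix a base point in $S$. The subgroup \emph{carried} by a connected graph or subsurface containing this point is the image of its fundamental group in $\pi_1(S)$.

\begin{lemma}\label{chain}
Let $X_0\subset\cdots\subset X_m$ be finite connected graphs embedded in $S$, with geodesic edges. If they carry distinct nonabelian subgroups, then $m\leq3g-3$.
\end{lemma}

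\begin{proof}
Take closed regular neighborhoods $N_k$ of $X_k$, each in the interior of the next. Let $\Sigma_k$ be the union of $N_k$ with the disc components of $S\setminus N_k$; it carries the same subgroup as $X_k$. Since $N_{k+1}$ is connected, a component of $S\setminus N_{k+1}$ inside one of these discs is again a disc. Thus $\Sigma_k\subset\operatorname{int}\Sigma_{k+1}$.

For a connected surface of genus $h$ with $b$ boundary circles, let $\xi=3h-3+b=-\frac12(3\chi+b)$. Suppose that a component $W$ of $\Sigma_{k+1}\setminus\operatorname{int}\Sigma_k$ has genus $h$, and has $\mu\geq1$ boundary circles on $\partial\Sigma_k$ and $\nu\geq0$ on $\partial\Sigma_{k+1}$. Its contribution to $\xi(\Sigma_{k+1})-\xi(\Sigma_k)$ is
\[
-\tfrac12\bigl(3\chi(W)+\nu-\mu\bigr)=3h+2\mu+\nu-3.
\]
This is nonnegative, as $W$ is not a disc. It vanishes only for $(h,\mu,\nu)=(0,1,1)$, that is, when $W$ is an annulus attached along one boundary circle. Attaching such annuli does not change the subgroup, so $\xi(\Sigma_{k+1})>\xi(\Sigma_k)$. The same count for $\Sigma_m\subset S$ gives $\xi(\Sigma_m)\leq3g-3$. Finally $\xi(\Sigma_0)\geq0$, because $\Sigma_0$ is neither a disc nor an annulus.
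\end{proof}

\section{Length coordinates from a chain of subgroups}\label{coordinates}

Assume now that $S$ has injectivity radius at least $s$, so that $\ell(a)\geq2s$ for all $a\neq1$. Put
\[
r=\log(4g)\qquad\text{and}\qquad R=r+\log\left(\frac1{\sinh s}\right).
\]
A point $x\in\Hyp$ is a \emph{junction} of a subgroup $H<G$ if two noncommuting elements of $H$ each move $x$ by at most $2r$. In that case $tx$ is a junction of $tHt^{-1}$ for every $t\in G$.

\begin{lemma}\label{dense}
Every point of $\Hyp$ is at distance less than $R$ from a junction of $G$.
\end{lemma}

\begin{proof}
A disc of radius $r$ has area $2\pi(\cosh r-1)>4\pi(g-1)$, so it does not embed in $S$. Hence every $x\in\Hyp$ is moved less than $2r$ by some $a\neq1$. By \eqref{displacement} we may assume that $a$ generates its centralizer.

Move from $x$ perpendicularly away from the axis of $a$, up to a point $y$ with $d(y,ay)=2r$. Some $b\neq1$ moves $y$ less than $2r$. It cannot be a power of $a$, so it does not commute with $a$, and $y$ is a junction. If $\delta$ is the distance from $y$ to the axis, then $d(x,y)\leq\delta$, and \eqref{displacement} gives
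\[
e^{\delta}<2\cosh\delta\leq\frac{2\sinh r}{\sinh s}<e^R.\qedhere
\]
\end{proof}

\begin{proposition}\label{subgroups}
There are subgroups $H_0\subset\cdots\subset H_m=G$, with $m\leq3g-3$, such that:
\begin{enumerate}
\item $H_0$ is generated by two noncommuting elements which move a common point by at most $2r$;
\item for each $k<m$ there are $t\in G$ and junctions $x,x'$ of $H_k$ with
\[
H_{k+1}=\langle H_k,t\rangle\qquad\text{and}\qquad d(x,tx')\leq4R+2r.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a junction $x_0$ of $G$ and identify $G$ with $\pi_1(S,p(x_0))$. By Lemma \ref{dense} and the connectedness of $\Hyp$, there is a finite sequence $x_0,x_1,\ldots,x_N$ of junctions of $G$, with $d(x_i,x_{i+1})<2R$, which visits $hx_0$ for every $h$ in some finite generating set of $G$. Choose noncommuting elements $a_i,b_i$ which move $x_i$ by at most $2r$. Let $Y_i$ be the union of the four segments from $x_i$ to the midpoints of $[x_i,ux_i]$, for $u=a_i^{\pm1},b_i^{\pm1}$. Then $Y_i$ lies within distance $r$ of $x_i$, and it meets both $a_iY_i$ and $b_iY_i$.

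We draw, in this order,
\[
Y_0,\quad[x_0,x_1],\quad Y_1,\quad[x_1,x_2],\quad\ldots,\quad Y_N,
\]
each segment from its initial point. The image of these finitely many segments in $S$ is a finite graph, once we place vertices at the images of the endpoints and at all transverse crossings. Subdivide the segments accordingly and draw one edge at a time. Let $K_j\subset\Hyp$ be the connected set drawn after $j$ steps, with $K_0=\{x_0\}$, and let $G_j$ be the subgroup carried by $p(K_j)$. We make two observations.
\begin{itemize}
\item[(a)] \emph{If $K_j$ meets $hK_j$, then $h\in G_j$.} Indeed, $K_j\cup hK_j$ then contains a path from $x_0$ to $hx_0$.
\item[(b)] \emph{If $G_{j+1}\neq G_j$, then $G_{j+1}=\langle G_j,t\rangle$, where $tz'=z$ for some $z'\in K_j$ and $z\in K_{j+1}$.} Indeed, the graph $p(K_j)$ must have gained an edge with both ends in $p(K_j)$. So the edge just drawn ends at a point $z=tz'$ with $z'\in K_j$ and $t\in G$. Go from $x_0$ through $K_j$, along this edge, and through $tK_j$ to $tx_0$. The projected loop represents $t$ and runs over the new edge exactly once, so it can be taken as the new generator.
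\end{itemize}
By (a), the last of the groups $G_j$ is $G$, and $x_i$ is a junction of $G_j$ as soon as $Y_i$ has been drawn. Let $H_0\subset\cdots\subset H_m$ be the distinct nonabelian groups among the $G_j$. Lemma \ref{chain} gives $m\leq3g-3$.

The group $H_0$ appears while $Y_0$ is being drawn. During that stage every element $t$ given by (b) satisfies $d(x_0,tx_0)\leq d(x_0,z)+d(z',x_0)\leq2r$. The group preceding $H_0$ is abelian, hence cyclic, say $\langle a\rangle$. So $H_0=\langle a,b\rangle$, where $b$ is one of these elements $t$. Since $a\neq1$, an earlier one is a nonzero power of $a$, and $d(x_0,ax_0)\leq2r$ by \eqref{displacement}. This proves (1).

Now suppose that $G_j=H_k$ and $G_{j+1}=H_{k+1}$. We claim that every point of $K_{j+1}$ is within $2R+r$ of a junction of $H_k$. For points of $Y_0$ we can use $x_0$, by (1). Any other point was drawn as part of some $[x_i,x_{i+1}]\cup Y_{i+1}$, after $Y_i$ had been completed, and then we can use $x_i$. Apply the claim to the points $z$ and $z'$ of (b), and call the resulting junctions $x$ and $x'$. Then
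\[
d(x,tx')\leq d(x,z)+d(z',x')\leq4R+2r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the subgroups of Proposition \ref{subgroups}. By Lemma \ref{two}, $H_0$ is determined by three elements of translation length at most $4r$.

Let $k<m$, and let $t,x,x'$ be as in the proposition. Then $x$ is a junction of $H_k$ and $y=tx'$ is a junction of $tH_kt^{-1}$. Lemma \ref{signs} provides $u_1,u_2\in H_k$ moving $x$ by at most $4r$, and $v_1,v_2\in tH_kt^{-1}$ moving $y$ by at most $4r$, such that $\kappa(u_1,u_2)<0<\kappa(v_1,v_2)$. By Lemma \ref{four}, adding the four products $u_iv_j$ to a set which determines $H_k$ gives a set which determines $H_{k+1}$. These products satisfy
\begin{align*}
\ell(u_iv_j)&\leq d(x,u_ix)+d(x,v_jx)\leq 8r+2d(x,y)\\
&\leq12r+8R=20\log(4g)+8\log\left(\frac1{\sinh s}\right).
\end{align*}
The first three elements satisfy this bound too, since $R>0$ by Lemma \ref{dense}.

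Thus $G$ is determined by at most $3+4(3g-3)=12g-9$ elements. The closed geodesics of the nontrivial ones have the required lengths, and by \eqref{length-trace} their length functions define an injective map on $\Tg$.
\end{proof}

\end{document}
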